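\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^\sigma}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{\textbf{Sharp convergence rates for the fractional porous medium equation in the whole space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate at which nonnegative solutions of $\partial_tv+\fl(v^m)=0$ in $\R^n$ approach the Barenblatt solution. Let $0<\sigma<1$, $n>2\sigma$, $m>n/(n+2\sigma)$, $m\neq1$, and $\beta=1/(n(m-1)+2\sigma)$. For every nontrivial bounded datum with sufficient decay, the $L^1$ error and the uniform relative error, taken with respect to the Barenblatt solution with the same mass and center, are both comparable to
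\[
t^{-2\beta}\ \text{ if }2\beta<1,\qquad t^{-1}\log t\ \text{ if }2\beta=1,\qquad t^{-1}\ \text{ if }2\beta>1.
\]
In the last case the leading correction is a time shift, which has the sign of $1-m$. More generally, if the moments of two data first differ at order $k<1/\beta$, then the two solutions approach each other exactly at the rate $t^{-k\beta}$. The proof uses comparison principles for Riesz potentials and an interior estimate at the intrinsic scale of the equation.
\end{abstract}

\section{Introduction}
\subsection{The fractional porous medium equation}
Throughout the paper,
\[
0<\sigma<1,\qquad n>2\sigma,\qquad m>\frac{n}{n+2\sigma}.
\]
This range contains all porous medium exponents $m>1$. We study nonnegative solutions of
\begin{equation}\label{eq:fpme}
\begin{cases}
\partial_tv+\fl v^m=0&\text{in }\R^n\times(0,\infty),\\
v=v_0&\text{on }\R^n\times\{0\},
\end{cases}
\end{equation}
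where $\fl$ has kernel $c_{n,\sigma}|x-y|^{-n-2\sigma}$ and symbol $|\xi|^{2\sigma}$.

V\'azquez \cite{V14} constructed the solution with datum $M\delta_0$, called the Barenblatt solution. It has the form
\begin{equation}\label{eq:barenblatt}
U_M(x,t)=t^{-n\beta}F_M(t^{-\beta}x),\qquad \beta=\frac1{n(m-1)+2\sigma}.
\end{equation}
He also proved that every nonnegative solution of mass $M$ satisfies
\[
\|v(\cdot,t)-U_M(\cdot,t)\|_{L^1}+t^{n\beta}\|v(\cdot,t)-U_M(\cdot,t)\|_{L^\infty}\longrightarrow0\qquad\text{as }t\to\infty.
\]
The proof is by compactness and gives no rate. The entropy methods that give rates for $\sigma=1$ have no known counterpart for \eqref{eq:fpme}, and $F_M$ is not explicit in general. To our knowledge, the rate of convergence has remained open for $m\ne1$.

In a bounded domain, the fine behavior of a solution is described by its quotient with the boundary profile $d^{\sigma/m}$, where $d$ is the distance to the boundary. Huo, Jin, and Xiong \cite{HJX} recently proved that this quotient is H\"older continuous. In the whole space the corresponding quotient is $v/U_M$, and the equation degenerates at infinity instead of at a boundary. Our first theorem gives the exact size of $v/U_M-1$. For an integer $k\geq1$ and $t\geq2$, set
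\begin{equation}\label{eq:rate}
\eps_k(t)=\frac1t\Big(1+\int_1^ts^{-k\beta}\,ds\Big)\asymp
\begin{cases}
t^{-k\beta},&k\beta<1,\\
t^{-1}\log t,&k\beta=1,\\
t^{-1},&k\beta>1.
\end{cases}
\end{equation}

\begin{Theorem}\label{thm:main}
Let $m\neq1$. Let $v_0\not\equiv0$ satisfy $0\leq v_0\leq C_0(1+|x|)^{-N}$ for some $N>n+2$, and let $v$ solve \eqref{eq:fpme}. Set
\[
M=\int v_0\,dx,\qquad \bar x=\frac1M\int x\,v_0\,dx,\qquad U(x,t)=U_M(x-\bar x,t).
\]
There exist $c,C,T>0$, depending on $n,\sigma,m$ and $v_0$, such that
\begin{equation}\label{eq:main}
c\,\eps_2(t)\leq\|v(\cdot,t)-U(\cdot,t)\|_{L^1(\R^n)}\leq M\left\|\frac{v(\cdot,t)}{U(\cdot,t)}-1\right\|_{L^\infty(\R^n)}\leq C\eps_2(t)
\end{equation}
for $t\geq T$. If $2\beta>1$, there exist also $\tau\in\R$ and $\eta>0$ such that
\begin{equation}\label{eq:shift}
\left\|\frac{v(\cdot,t)}{U(\cdot,t+\tau)}-1\right\|_{L^\infty(\R^n)}\leq Ct^{-1-\eta}\qquad\text{for }t\geq T.
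\end{equation}
The shift satisfies $\tau<0$ if $m>1$, and $\tau>0$ if $m<1$.
\end{Theorem}

The lower bound holds for every datum, including radial ones. The transition $2\beta=1$ occurs at $m=1+2(1-\sigma)/n$. A time shift changes $U$ by a relative amount $O(1/t)$, by Corollary~\ref{cor:derivatives}, so no shift improves \eqref{eq:main} when $2\beta\leq1$. The same corollary shows that the relative error with respect to the uncentered solution $U_M$ is $O(t^{-\min\{\beta,1\}})$.

Since $|v-U|\leq C\eps_2U$, a fixed fraction of the $L^1$ error lies in a ball of radius comparable to $t^\beta$. Hence \eqref{eq:main} also gives
\[
t^{n\beta(1-1/q)}\|v(\cdot,t)-U(\cdot,t)\|_{L^q}\asymp\eps_2(t),\qquad 1\leq q\leq\infty.
\]

\subsection{Moments and pairs of solutions}
The exponent $2\beta$ comes from the second moments of the datum. These moments become infinite at once, since $v(\cdot,t)$ decays like $|x|^{-n-2\sigma}$ for $t>0$. Nevertheless, the initial moments of all orders below $1/\beta$ remain visible for large times.

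\begin{Definition}\label{def:admissible}
Let $k\geq1$ be an integer. A datum is $k$-admissible if it is a Dirac mass $M\delta_{x_0}$ with $M>0$, or a nontrivial function with $0\leq v_0\leq C_0(1+|x|)^{-N}$ for some $N>n+\max\{k,2\sigma\}$.
\end{Definition}

\begin{Theorem}\label{thm:moments}
Let $v$ and $\tilde v$ solve \eqref{eq:fpme} with $k$-admissible data such that
\begin{equation}\label{eq:moments}
\int x^\gamma\,d(v_0-\tilde v_0)=0\qquad\text{for all multi-indices }|\gamma|<k.
\end{equation}
The following statements hold for large $t$, with positive constants depending on $n,\sigma,m,k$ and the data.
\begin{enumerate}
\item[(i)] $\|v(\cdot,t)/\tilde v(\cdot,t)-1\|_{L^\infty}\leq C\eps_k(t)$.
\item[(ii)] If $k\beta<1$ and the data differ in some moment of order $k$, then
\[
\|v(\cdot,t)-\tilde v(\cdot,t)\|_{L^1}\geq ct^{-k\beta}.
\]
\item[(iii)] If $k\beta>1$, there exist $\tau\in\R$ and $\eta>0$ such that
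\[
\|v(\cdot,t)/\tilde v(\cdot,t+\tau)-1\|_{L^\infty}\leq Ct^{-1-\eta}.
\]
\end{enumerate}
\end{Theorem}

For compactly supported bounded data, the only power rates slower than $1/t$ are therefore $t^{-k\beta}$ with $k$ an integer. Finitely many moments and one time shift determine the solution up to a relative error $o(1/t)$. For $\sigma=1$, the moment $\int|x|^2v$ is not conserved, because $|x|^2$ is not harmonic. The rate $t^{-2\beta}$ for radial data, which comes from this moment, is a nonlocal effect.

We do not treat the remaining fast diffusion range $(n-2\sigma)/n<m\leq n/(n+2\sigma)$, where $F_M$ has a different tail. The exponent $\eta$ is not computed.

\subsection{Related work}
For the classical porous medium and fast diffusion equations, convergence to the Barenblatt solution is due to Friedman and Kamin \cite{FK}. Rates were obtained by entropy methods in \cite{CT,Otto,DD,BBDGV}. Carrillo and V\'azquez \cite{CV} studied the relative error for fast diffusion, and spectral and higher order results can be found in \cite{DKM,Seis}.

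The work closest to ours in method is that of Kim and McCann \cite{KM}. For classical fast diffusion, they obtained the rate $1/t$ by using conserved moments and by comparing the Newtonian potential of a solution with those of time-shifted Barenblatt solutions. We take from them the idea of comparing potentials. Potentials were used earlier by Pierre \cite{Pierre}, and for fractional equations by Bonforte and V\'azquez \cite{BV15}.

The basic theory of \eqref{eq:fpme} was developed by de Pablo, Quir\'os, Rodr\'iguez, and V\'azquez \cite{dPQRV,VdPQR}. Lower bounds for the tails of solutions appear in \cite{BV14,SV}. For $m=1$, rates follow from the representation formula \cite{V18}. For the different model with a fractional pressure, an entropy method gives a rate in one dimension \cite{CHSV}.

In bounded domains, Jin, Ros-Oton, and Xiong \cite{JRX} proved an expansion of the type \eqref{eq:shift} for $\sigma=1$, starting from the regularity of the boundary quotient. For $\sigma<1$, Bonforte, Figalli, and Ros-Oton \cite{BFR} proved two-sided boundary bounds, which were refined in \cite{HJX}. Our comparison arguments keep the nonlocal term at a contact point, as in \cite{BFR}.

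\subsection{Outline of the proof}
Let $Z=(-\Delta)^{-\sigma}(v-\tilde v)$. It solves
\[
\partial_tZ+a\fl Z=0,\qquad a=\frac{v^m-\tilde v^m}{v-\tilde v}\approx mU^{m-1},
\]
and $U^m$ is a positive solution of this equation with coefficient $mU^{m-1}$. In general $Z$ decays more slowly in space than $U^m$, so the two cannot be compared directly. We subtract the part of the initial potential that lies outside the ball of radius $t^\beta$. By the moment conditions, this produces a source of size $t^{-k\beta}U^m$ in the whole space. The remainder is then bounded by $t\eps_k(t)U^m$.

Two more estimates are needed. The first converts a bound for the potential into a bound for the relative error, with no loss in the rate. It comes from freezing the coefficient at the intrinsic scale $(tU^{m-1})^{1/(2\sigma)}$. The second is a preliminary algebraic rate, which controls $a-mU^{m-1}$. We obtain it by enclosing $v$ between Barenblatt solutions with moving masses. Jumps from the central ball force these masses together, as in Doeblin's argument for Markov chains.

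For $2\beta\geq1$, the lower bound comes from Jensen's inequality: the potential of $U*v_0/M$ is a subsolution if $m>1$ and a supersolution if $m<1$.

Section~\ref{sec:prelim} collects known results and states two comparison principles, which are proved in Appendix~\ref{app}. Section~\ref{sec:smoothing} estimates the relative error by the potential. Section~\ref{sec:first} proves the preliminary rate, and Section~\ref{sec:potential} the potential estimates. The main theorems are proved in Section~\ref{sec:proofs}.

\section{Solutions and comparison principles}\label{sec:prelim}
\subsection{Notation and known results}
We write
\[
r=t^\beta,\qquad h(x)=(1+|x|)^{-n-2\sigma},\qquad f^\pm=\max\{\pm f,0\}.
\]
Balls $B_R$ are centered at the origin. The fundamental solution of $\fl$ is $\Gamma(x)=c|x|^{2\sigma-n}$. Constants may depend on $n,\sigma,m,k$ and the data, but not on $x$ or $t$. From now on, $M$ is the mass of the solution under consideration and $U=U_M$.

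\begin{Theorem}[Known properties]\label{thm:known}
Let $0\leq v_0\in L^1\cap L^\infty$ be nontrivial.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:fpme} has a unique weak solution $v\in C([0,\infty);L^1)$. It is bounded, conserves mass, and satisfies $\partial_tv\in L^\infty((s,\infty);L^1)$ for every $s>0$. Ordered data give ordered solutions.
\item[(b)] For $t>0$, the solution is positive and classical. It is $C^1$ in $(x,t)$ and $C^2$ in $x$.
\item[(c)] The profile $F_M$ in \eqref{eq:barenblatt} is radial, continuous and positive, and $|y|^{n+2\sigma}F_M(y)$ has a finite positive limit at infinity. Moreover, $U_M(x,t)=MU_1(x,M^{m-1}t)$.
\end{enumerate}
\end{Theorem}

For (a) and (b), see \cite{dPQRV,VdPQR}; for (c), see \cite{V14}. Statements (a) and (b) apply to $U_M$ from any positive time on.

Since $m(n+2\sigma)>n$, part (c) gives
\begin{equation}\label{eq:size}
U\asymp\frac{r^{2\sigma}}{(r+|x|)^{n+2\sigma}},\qquad
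\int_{\R^n}U^m\,dx\asymp\int_{B_r}U^m\,dx\asymp r^{n-nm}=\frac{r^{2\sigma}}t.
\end{equation}
It also gives, for $1\leq t\leq2$ and with constants independent of $M'$,
\begin{equation}\label{eq:masses}
U_{M'}(x,t)\asymp\min\big\{(M')^{2\sigma\beta},\ (M')^{\beta(m(n+2\sigma)-n)}|x|^{-n-2\sigma}\big\}.
\end{equation}
For these $t$, the ratio $U_{M'}/h$ therefore tends uniformly to $\infty$ as $M'\to\infty$, and uniformly to $0$ as $M'\to0$.

We call $v$ an \emph{admissible solution} if its datum is $k$-admissible for some $k$. If the datum is a function, then $v\leq U_{M'}(\cdot,t+1)$ for large $M'$, by comparison. If it is a Dirac mass, then $v$ is a translate of $U$. In both cases there exists $R_0$ such that
\begin{equation}\label{eq:upper}
v(x,t)\leq C_Th(x)\qquad\text{for }0<t\leq T,\ \text{provided }t\geq1\text{ or }|x|\geq R_0.
\end{equation}
In both cases $v^m\in L^1(\R^n\times(0,T))$ as well. Hence, for $0\leq s\leq t$,
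\begin{equation}\label{eq:integrated}
v(t)=v(s)-\fl\int_s^tv^m,\qquad \Gamma*v(t)=\Gamma*v(s)-\int_s^tv^m.
\end{equation}
The second identity follows from the first by Fourier transform.

The next estimate is a special case of Theorem~5.1 of \cite{CLD}, in the form recorded in Theorem~2.1 of \cite{HJX}.

\begin{Theorem}[Interior H\"older estimate]\label{thm:holder}
Let $u$ be bounded and continuous on $\R^n\times[-1,0]$, and a classical solution of $\partial_tu+a\fl u=0$ in $B_2\times(-1,0]$, where $\Lambda^{-1}\leq a\leq\Lambda$. There exist $\alpha\in(0,\min\{1,2\sigma\})$ and $C$, depending only on $n,\sigma,\Lambda$, such that
\[
\|u\|_{C^{\alpha,\alpha/(2\sigma)}_{x,t}(B_{1/2}\times[-1/2,0])}\leq C\Big(\|u\|_{L^\infty(B_2\times[-1,0])}+\sup_{t}\int|u(y,t)|h(y)\,dy\Big).
\]
\end{Theorem}

We also use the standard bounds for the kernel $p(y,t)$ of $e^{-t\fl}$:
\begin{equation}\label{eq:heat}
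\begin{split}
|\nabla^jp|&\leq Ct\,(t^{1/(2\sigma)}+|y|)^{-n-2\sigma-j}\qquad(j=0,1,2),\\
|\fl p|&\leq C(t^{1/(2\sigma)}+|y|)^{-n-2\sigma}.
\end{split}
\end{equation}
The second bound follows from the first, since $2\sigma t\,\partial_tp=-np-y\cdot\nabla p$.

\subsection{Comparison principles}
The function
\[
K_t(z)=c_{n,\sigma}(r+|z|)^{-n-2\sigma}
\]
is integrable and lies below the kernel of $\fl$. By \eqref{eq:size}, for $f\geq0$ and $R\geq1$,
\begin{equation}\label{eq:gain}
(K_t*f)(x)\geq c_R\,r^{-2\sigma}U(x,t)\int_{B_{Rr}}f\,dy\qquad\text{for all }x\in\R^n.
\end{equation}
Both comparison principles allow an error of this form.

\begin{Proposition}[Nonlinear comparison]\label{prop:nonlinear}
Let $v$ be an admissible solution and $1\leq t_0<t_1$. Let $0\leq b\in W^{1,1}((t_0,t_1);L^1)$, with $b^m$ and $\fl b^m$ in $L^1(\R^n)$ for almost every $t$.
\begin{enumerate}
\item[(i)] If $b\leq v$ at $t_0$ and $\partial_tb+\fl b^m\leq K_t*(v^m-b^m)^+$, then $b\leq v$.
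\item[(ii)] If $b\geq v$ at $t_0$ and $\partial_tb+\fl b^m\geq-K_t*(b^m-v^m)^+$, then $b\geq v$.
\end{enumerate}
\end{Proposition}

\begin{Proposition}[Linear comparison]\label{prop:linear}
Let $t_0\geq0$. Let $G\in C([t_0,\infty);C_0(\R^n))$ be differentiable in $t$ for $t>t_0$, where $C_0(\R^n)$ denotes the continuous functions vanishing at infinity. Suppose that for each $t>t_0$ there are a continuous function $H(\cdot,t)$ and a function $a(\cdot,t)\geq0$ such that
\[
\fl G\leq H\ \text{ in distributions},\qquad \partial_tG+aH\leq a\,K_t*G^-\ \text{ pointwise}.
\]
If $G(\cdot,t_0)\leq0$, then $G\leq0$.
\end{Proposition}

\section{Estimates for the relative error}\label{sec:smoothing}
\subsection{From potentials to relative errors}
The following proposition recovers $2\sigma$ derivatives, uniformly up to spatial infinity.

\begin{Proposition}\label{prop:smoothing}
Let $v,\tilde v$ be classical solutions of the equation for $t\geq t_0>0$, with $v\asymp\tilde v\asymp U$. Let $\eps$ be positive and continuous, with $\eps(s)\leq A\eps(t)$ whenever $t_0\leq s\leq t\leq2s$. Suppose that, for each $t\geq t_0$,
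\[
v-\tilde v=\fl Y+E,\qquad |Y|\leq t\eps(t)U^m,\qquad |E|\leq\eps(t)U.
\]
Then $|v-\tilde v|\leq C\eps(t)U$ for $t\geq t_0$.
\end{Proposition}

\begin{proof}
The function $\omega(t)=\sup_x|v-\tilde v|/U$ is bounded. Fix $x_1\in\R^n$ and $t_1\geq2t_0$, and set
\[
r_1=t_1^\beta,\qquad u_1=U(x_1,t_1),\qquad \omega_1=\sup_{[t_1/2,t_1]}\omega.
\]
The constants below do not depend on $(x_1,t_1)$.

\textbf{Step 1. The intrinsic scale.}
Since $(1-m)(n+2\sigma)<2\sigma$, \eqref{eq:size} gives
\[
t_1u_1^{m-1}\asymp r_1^{2\sigma}(1+|x_1|/r_1)^{(1-m)(n+2\sigma)}\leq(r_1+|x_1|)^{2\sigma}.
\]
We can therefore fix $c_0>0$ such that
\[
\ell:=c_0(t_1u_1^{m-1})^{1/(2\sigma)}\leq\tfrac14(r_1+|x_1|).
\]
For a function $f$, write $f^\sharp(y,s)=f(x_1+\ell y,t_1+st_1/2)$ for $-1\leq s\leq0$. If $|x-x_1|\leq(r_1+|x_1|)/2$ and $t_1/2\leq t\leq t_1$, then $U(x,t)\asymp u_1$. In particular, $U^\sharp\asymp u_1$ in $B_2\times[-1,0]$. Splitting the integral at this ball and using \eqref{eq:size}, we find
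\begin{equation}\label{eq:tail}
\begin{split}
\int\Big(\frac{U^\sharp}{u_1}\Big)^mh\,dy
&=\frac{\ell^{2\sigma}}{u_1^m}\int\frac{U^m\,dx}{(\ell+|x-x_1|)^{n+2\sigma}}\\
&\leq C+\frac{C\ell^{2\sigma}}{u_1^m}\,\frac{r_1^{2\sigma}}{t_1(r_1+|x_1|)^{n+2\sigma}}\leq C.
\end{split}
\end{equation}

\textbf{Step 2. The equation for the difference.}
The functions $V=v^\sharp/u_1$ and $\widetilde V=\tilde v^\sharp/u_1$ solve $\partial_sV+\kappa\fl V^m=0$, where $\kappa=c_0^{-2\sigma}/2$. They are comparable to $1$ in $B_2\times[-1,0]$. By \eqref{eq:tail} and Theorem~\ref{thm:holder}, applied to $V^m$ and $\widetilde V^m$, they are uniformly H\"older continuous in $B_{1/2}\times[-1/2,0]$. Set
\[
z=V-\widetilde V,\qquad w=\kappa(V^m-\widetilde V^m)=az,\qquad
a=\kappa m\int_0^1\big(\lambda V+(1-\lambda)\widetilde V\big)^{m-1}d\lambda.
\]
Then $\partial_sz+\fl w=0$. With $a_*=a(0,0)\asymp1$, we have
\begin{equation}\label{eq:zbounds}
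|a-a_*|\leq C(|y|+|s|^{1/(2\sigma)})^\alpha,\qquad |z|\leq C\omega_1\qquad\text{in }B_{1/2}\times[-1/2,0].
\end{equation}
By \eqref{eq:tail}, we also have $\int|w|h\,dy\leq C\omega_1$.

\textbf{Step 3. Freezing the coefficient.}
Fix $\psi\in C_c^\infty(B_{1/2})$ with $0\leq\psi\leq1$ and $\psi=1$ on $B_{1/4}$. For $-1/2\leq s<0$, put $q(y,s)=p(y,-a_*s)$ and
\[
\mathcal R=\fl(\psi q)-\psi\fl q.
\]
We claim that $|\mathcal R|\leq Ch$. In $B_{1/8}$ we have $\mathcal R=\fl((\psi-1)q)$, and $(\psi-1)q$ vanishes in $B_{1/4}$ and has $L^1$ norm at most $1$. Outside $B_{1/8}$ we bound the two terms separately. The second is controlled by \eqref{eq:heat}. For the first, $\psi q$ is supported in $B_{1/2}$, has $L^1$ norm at most $1$, and is bounded in $C^2$ outside $B_{1/16}$. This proves the claim.

Since $\partial_sq=a_*\fl q$,
\[
\frac d{ds}\int z\psi q\,dy=\int(a_*-a)z\psi\,\fl q\,dy-\int w\mathcal R\,dy.
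\]
By \eqref{eq:heat}, \eqref{eq:zbounds} and $\alpha<2\sigma$, the right-hand side is bounded by $C\omega_1|s|^{\alpha/(2\sigma)-1}$. Integrating over $(-\theta,0)$, with $0<\theta\leq1/2$, gives
\[
|z(0,0)|\leq\Big|\int(z\psi q)(y,-\theta)\,dy\Big|+C\theta^{\alpha/(2\sigma)}\omega_1.
\]
By hypothesis, $z=\fl\widehat Y+E^\sharp/u_1$, where
\[
\widehat Y=\frac{Y^\sharp}{u_1\ell^{2\sigma}},\qquad |\widehat Y|\leq C\eps(t_1)\Big(\frac{U^\sharp}{u_1}\Big)^m.
\]
At $s=-\theta$ we have $|\fl(\psi q)|\leq C_\theta h$. Thus \eqref{eq:tail} bounds the remaining integral by $C_\theta\eps(t_1)$.

\textbf{Step 4. Absorption.}
Taking the supremum over $x_1$ and then fixing $\theta$ small, we obtain
\[
\omega(t_1)\leq\frac1{2A}\sup_{[t_1/2,t_1]}\omega+C\eps(t_1).
\]
The finite quantity $S(T)=\sup_{[t_0,T]}\omega/\eps$ therefore satisfies $S(T)\leq\max\{S(2t_0),\frac12S(T)+C\}$. Hence it is bounded.
\end{proof}

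\subsection{Derivatives of the Barenblatt solution}

\begin{Corollary}\label{cor:derivatives}
We have $|\partial_tU|\leq CU/t$ and $|\nabla U|\leq CU/r$. For $M'$ in a compact subset of $(0,\infty)$, we also have $U_{M'}\asymp U$ and $|\partial_{M'}U_{M'}|\leq CU$.
\end{Corollary}

\begin{proof}
Apply Proposition~\ref{prop:smoothing} to $U(\cdot,t+1)$ and $U(\cdot,t)$ for $t\geq1$, with $Y=-\int_t^{t+1}U^m$, $E=0$ and $\eps=C/t$. This gives $|U(x,t+1)-U(x,t)|\leq CU/t$. By self-similarity,
\[
|U(x,t+s)-U(x,t)|\leq C(s/t)U(x,t)\qquad\text{for }0<s\leq t,
\]
which proves the first bound.

Since $t\partial_tU=-\beta(nU+x\cdot\nabla U)$ and $U$ is radial, it follows that $|\nabla U|\leq CU/|x|$. For $|x|\leq r$ we use $F_M\in C^1$ instead. The last assertions follow from Theorem~\ref{thm:known}(c), which gives $M'\partial_{M'}U_{M'}=U_{M'}+(m-1)t\partial_tU_{M'}$.
\end{proof}

\section{Barriers and a first algebraic rate}\label{sec:first}
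We begin with two-sided bounds. Lower bounds of this kind are known \cite{BV14,SV}; we include the short proof.

\begin{Lemma}\label{lem:twosided}
For every admissible solution $v$, there exist $0<M_1<M_2$ such that $U_{M_1}\leq v\leq U_{M_2}$ for $t\geq2$.
\end{Lemma}

\begin{proof}
For $1\leq t\leq2$, let $b=\delta(t-1)(1+|x|^2)^{-(n+2\sigma)/2}$. Since $m(n+2\sigma)>n$,
\[
\partial_tb+\fl b^m\leq C(\delta+\delta^m)h.
\]
The solution $v$ has a positive minimum on $\overline{B_1}\times[1,2]$. For small $\delta$, \eqref{eq:gain} therefore gives $K_t*(v^m-b^m)^+\geq ch$, with $c$ independent of $\delta$. Proposition~\ref{prop:nonlinear} yields $b\leq v$ once $\delta$ is small enough. Together with \eqref{eq:upper}, this shows that $v(\cdot,2)\asymp h$. The lemma follows from \eqref{eq:masses} and comparison.
\end{proof}

\begin{Proposition}\label{prop:first}
For every admissible solution $v$, there exist $\eta_0,C>0$ such that
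\[
|v-U|\leq Ct^{-\eta_0}U\qquad\text{for }t\geq2.
\]
\end{Proposition}

\begin{proof}
Let $I=[M_1/2,2M_2]$. By Corollary~\ref{cor:derivatives}, $|\partial_{M'}U_{M'}|\leq C_1U$ for $M'\in I$. Choose $R\geq1$ such that $C_1\int_{|y|>R}F_M\,dy\leq1/2$, and let $c_R$ be the constant in \eqref{eq:gain}.

\textbf{Step 1. Barriers with moving masses.}
Set $c_*=c_R/C_1$, and define $M_\pm(t)$ by
\begin{align*}
M_+'&=-c_*r^{-2\sigma}\int_{B_{Rr}}(U_{M_+}^m-v^m)^+\,dx,&M_+(2)&=M_2,\\
M_-'&=c_*r^{-2\sigma}\int_{B_{Rr}}(v^m-U_{M_-}^m)^+\,dx,&M_-(2)&=M_1.
\end{align*}
The right-hand sides are continuous in $t$ and locally Lipschitz in $M_\pm$. As long as $M_+\in I$, the function $b=U_{M_+(t)}(x,t)$ satisfies
\[
\partial_tb+\fl b^m=M_+'\,\partial_{M'}U_{M'}\big|_{M'=M_+}\geq-C_1|M_+'|U\geq-K_t*(b^m-v^m)^+.
\]
The corresponding inequality holds for $M_-$. By Proposition~\ref{prop:nonlinear},
\begin{equation}\label{eq:sandwich}
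U_{M_-(t)}\leq v\leq U_{M_+(t)}.
\end{equation}
Integrating in $x$ gives $M_1\leq M_-\leq M\leq M_+\leq M_2$. Thus $M_\pm$ never leave $I$, and \eqref{eq:sandwich} holds for all $t\geq2$.

\textbf{Step 2. Decay of the gap.}
Let $D=M_+-M_-$. By the choice of $R$,
\[
\int_{B_{Rr}}(U_{M_+}-U_{M_-})\,dx\geq D-C_1D\int_{|x|>Rr}U\,dx\geq\frac D2.
\]
In $B_{Rr}$, both $U_{M_+}$ and $U_{M_-}$ are comparable to $r^{-n}$. Using \eqref{eq:sandwich}, we obtain
\[
D'=-c_*r^{-2\sigma}\int_{B_{Rr}}(U_{M_+}^m-U_{M_-}^m)\,dx\leq-\eta_0\,r^{-2\sigma-n(m-1)}D=-\frac{\eta_0}tD
\]
for some $\eta_0>0$. Hence $D\leq Ct^{-\eta_0}$. Finally, \eqref{eq:sandwich} gives $|v-U|\leq C_1DU$.
\end{proof}

\section{Potential estimates}\label{sec:potential}
In this section, $v$ and $\tilde v$ are as in Theorem~\ref{thm:moments}. They have the same mass $M$. Set
\[
\zeta=v-\tilde v,\qquad \zeta_0=v_0-\tilde v_0,\qquad Z=\Gamma*\zeta,\qquad Z_0=\Gamma*\zeta_0.
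\]
Fix a smooth function $\chi$ with $\chi=0$ in $B_1$ and $\chi=1$ outside $B_2$, and write $\chi_r=\chi(\cdot/r)$. Choose $t_0\geq2$ so large that $t_0^\beta\geq R_0$, with $R_0$ as in \eqref{eq:upper} for both solutions, and that $B_{t_0^\beta/4}$ contains any Dirac masses in the data.

\subsection{The far field of the initial potential}

\begin{Lemma}\label{lem:source}
For $t\geq t_0$,
\[
|\fl(\chi_rZ_0)|\leq Ct^{-k\beta}U,\qquad |\partial_t(\chi_rZ_0)|\leq Ct^{-k\beta}U^m.
\]
\end{Lemma}

\begin{proof}
Let $\mu$ be $r^k$ times the image of $\zeta_0$ under $x\mapsto x/r$. Its moments of order less than $k$ vanish, and $\int|x|^k\,d|\mu|\leq C$. On $\{|x|\geq1/2\}$ it has a density bounded by $C|x|^{-N}$, for some $N>n+\max\{k,2\sigma\}$. These bounds are uniform in $t\geq t_0$. Moreover,
\[
Z_0(rx)=r^{2\sigma-n-k}(\Gamma*\mu)(x).
\]
In view of \eqref{eq:size} and $t^{-1}r^{2\sigma-n}=r^{-nm}$, it suffices to prove that
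\begin{equation}\label{eq:unit}
|\Gamma*\mu|\leq C\ \text{ outside }B_1,\qquad |\fl(\chi\,\Gamma*\mu)|\leq Ch\ \text{ in }\R^n.
\end{equation}
Write $\mu=\mu_1+\mu_2$, where $\mu_1$ is the restriction of $\mu$ to $B_{1/2}$, and let $Z_i=\Gamma*\mu_i$.

\textbf{Step 1. The inner part.}
The moments of $\mu_1$ of order less than $k$ are opposite to those of $\mu_2$, and hence bounded. Taylor's formula at the origin gives
\begin{equation}\label{eq:orderk}
\Big|\int f\,d\mu_1\Big|\leq C\|f\|_{C^k(B_{1/2})}.
\end{equation}
Taking for $f$ the derivatives of $\Gamma(x-\cdot)$, we see that $Z_1$ is bounded in $C^2$ outside $B_{3/4}$. Thus $\fl(\chi Z_1)$ is bounded.

For $|x|>3$, put $f_x(y)=(1-\chi(y))|x-y|^{-n-2\sigma}$. Since $\fl Z_1=0$ near $x$,
\[
\fl(\chi Z_1)(x)=-\fl\big((1-\chi)Z_1\big)(x)=c_{n,\sigma}\int Z_1f_x\,dy=c_{n,\sigma}\int\Gamma*f_x\,d\mu_1.
\]
The function $f_x$ is supported in $\overline{B_2}$, and $\|f_x\|_{C^k}\leq Ch(x)$. By \eqref{eq:orderk}, the last integral is bounded by $Ch(x)$.

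\textbf{Step 2. The outer part.}
We have $|\mu_2|\leq Ch$. Since $\sigma<\min\{1,2\sigma\}$, it follows that $\|Z_2\|_{C^\sigma(\R^n)}\leq C$. The product rule gives
\[
\fl(\chi Z_2)=\chi\mu_2+Z_2\fl\chi-c_{n,\sigma}\int\frac{(\chi(x)-\chi(y))(Z_2(x)-Z_2(y))}{|x-y|^{n+2\sigma}}\,dy.
\]
The integral converges because $1+\sigma>2\sigma$. As $1-\chi$ has compact support, each term is bounded by $Ch$. This proves \eqref{eq:unit}.
\end{proof}

\subsection{Growth and oscillation of the corrected potential}
For $t\geq t_0$, define
\[
Y=Z-\chi_rZ_0,\qquad \rho=\frac Y{U^m}.
\]
By \eqref{eq:integrated} and Lemma~\ref{lem:source},
\begin{equation}\label{eq:Y}
|\fl Y-\zeta|\leq C_2t^{-k\beta}U,\qquad |\partial_tY+a\zeta|\leq C_2t^{-k\beta}U^m,
\end{equation}
where $a=m\int_0^1(\lambda v+(1-\lambda)\tilde v)^{m-1}d\lambda$. Lemma~\ref{lem:twosided} and Proposition~\ref{prop:first} give
\begin{equation}\label{eq:a}
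a\asymp U^{m-1},\qquad |a-mU^{m-1}|\leq Ct^{-\eta_0}U^{m-1}.
\end{equation}
The function $Y$ is continuous, and it equals $-\int_0^t(v^m-\tilde v^m)$ for $|x|\geq2r$. By \eqref{eq:upper}, $\rho$ is therefore bounded on bounded time intervals.

\begin{Proposition}\label{prop:rho}
For $t\geq t_0$, we have $|\rho|\leq Ct\eps_k(t)$. If $k\beta>1$, there exist $\tau\in\R$ and $0<\eta<\min\{\eta_0,k\beta-1,1\}$ such that $|\rho+\tau|\leq Ct^{-\eta}$.
\end{Proposition}

\begin{proof}
Let $\bar\rho(t)$ be the average of $\rho(\cdot,t)$ over $B_r$. It is a continuous function of $t$.

\textbf{Step 1. Barriers.}
For a $C^1$ function $\phi(t)$, set
\[
G=Y-\phi U^m,\qquad H=\zeta+C_2t^{-k\beta}U+\phi\,\partial_tU.
\]
Since $\fl U^m=-\partial_tU$, \eqref{eq:Y} gives $\fl G\leq H$. By \eqref{eq:Y}, \eqref{eq:a} and Corollary~\ref{cor:derivatives},
\begin{align*}
\partial_tG+aH&\leq Ct^{-k\beta}U^m+\phi\,(a-mU^{m-1})\partial_tU-\phi'U^m\\
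&\leq\big(C_3t^{-k\beta}+C_3t^{-1-\eta_0}|\phi|-\phi'\big)U^m.
\end{align*}
On the other hand, $G^-=(\phi-\rho)^+U^m$. By \eqref{eq:gain}, \eqref{eq:size} and \eqref{eq:a},
\[
a\,K_t*G^-\geq\frac{c_3}t\,\frac{U^m}{|B_r|}\int_{B_r}(\phi-\rho)^+\,dy\geq\frac{c_3}t(\phi-\bar\rho)U^m.
\]
The constants $C_3,c_3>0$ do not depend on $\phi$. Let $\phi_\pm$ solve
\begin{equation}\label{eq:ode}
\phi_\pm'=\pm C_3\big(t^{-k\beta}+t^{-1-\eta_0}|\phi_\pm|\big)-\frac{c_3}t(\phi_\pm-\bar\rho),\qquad \phi_\pm(t_0)=\pm\|\rho(\cdot,t_0)\|_{L^\infty}.
\end{equation}
Proposition~\ref{prop:linear} gives $\rho\leq\phi_+$. Exchanging $v$ and $\tilde v$ gives $\rho\geq\phi_-$.

\textbf{Step 2. Growth.}
We now know that $\phi_-\leq\bar\rho\leq\phi_+$. The last term in \eqref{eq:ode} is therefore nonpositive for $\phi_+$ and nonnegative for $\phi_-$. The function $\Theta=\max\{\phi_+,-\phi_-\}$ bounds $|\phi_\pm|$ and satisfies
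\[
\Theta(t)\leq\Theta(t_0)+C_3\int_{t_0}^t\big(s^{-k\beta}+s^{-1-\eta_0}\Theta(s)\big)\,ds.
\]
Gronwall's inequality gives $|\rho|\leq\Theta\leq Ct\eps_k(t)$.

\textbf{Step 3. Oscillation.}
Let $k\beta>1$, so that $\Theta$ is bounded. Subtracting the two equations in \eqref{eq:ode}, we find that $D=\phi_+-\phi_-$ satisfies
\[
D'+\frac{c_3}tD\leq C(t^{-k\beta}+t^{-1-\eta_0}).
\]
Hence $D\leq Ct^{-\eta}$ for any fixed $0<\eta<\min\{c_3,\eta_0,k\beta-1,1\}$. Returning to \eqref{eq:ode}, we obtain $|\phi_+'|\leq Ct^{-1-\eta}$. Thus $\phi_+$ has a limit $-\tau$, and
\[
|\rho+\tau|\leq D+|\phi_++\tau|\leq Ct^{-\eta}.\qedhere
\]
\end{proof}

\section{Lower bounds and proofs of the main results}\label{sec:proofs}
For $\psi\in C_c^\infty(\R^n)$, the function $\Phi=\Gamma*\psi$ is bounded together with all its derivatives. For a finite measure $\mu$ and $L>0$, we have
\begin{equation}\label{eq:duality}
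\int(\Gamma*\mu)(x)\,\psi(x/L)\,dx=L^{2\sigma}\int\Phi(x/L)\,d\mu(x).
\end{equation}
We use this identity to turn lower bounds for potentials into lower bounds in $L^1$.

\subsection{Pairs of solutions}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We keep the notation of Section~\ref{sec:potential}.

\textbf{Step 1. Proof of (i).}
By \eqref{eq:Y} and Proposition~\ref{prop:rho}, the hypotheses of Proposition~\ref{prop:smoothing} hold with $\eps=C\eps_k$. Hence $|v-\tilde v|\leq C\eps_k(t)U$. Since $\tilde v\asymp U$, this proves (i).

\textbf{Step 2. Proof of (iii).}
Take $\tau$ and $\eta$ from Proposition~\ref{prop:rho}. For large $t$, \eqref{eq:integrated} and \eqref{eq:Y} give
\[
v(t)-\tilde v(t+\tau)=\fl\Big(Y(t)+\int_t^{t+\tau}\tilde v^m\Big)+O(t^{-k\beta}U).
\]
By Proposition~\ref{prop:first} and Corollary~\ref{cor:derivatives},
\[
\int_t^{t+\tau}\tilde v^m=\big(\tau+O(t^{-\eta})\big)U^m.
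\]
The function under the operator is therefore $O(t^{-\eta}U^m)$. Proposition~\ref{prop:smoothing}, with $\eps=Ct^{-1-\eta}$, proves (iii).

\textbf{Step 3. Proof of (ii).}
The homogeneous polynomial
\[
P(\xi)=\sum_{|\gamma|=k}\frac{\xi^\gamma}{\gamma!}\int x^\gamma\,d\zeta_0
\]
is nonzero. We claim that $P(\partial)\Gamma$ does not vanish identically in $\R^n\setminus\{0\}$. Otherwise its Fourier transform $P(i\xi)|\xi|^{-2\sigma}$ would be a polynomial. This function is homogeneous of degree $k-2\sigma$, which forces $2\sigma=1$. But it has parity $(-1)^k$, whereas a homogeneous polynomial of degree $k-1$ has the opposite parity. This proves the claim.

Since $P(\partial)\Gamma$ is homogeneous, we can choose $\psi\in C_c^\infty(\{|x|>2\})$ such that $\Phi=\Gamma*\psi$ satisfies $P(\partial)\Phi(0)=1$. By \eqref{eq:duality}, \eqref{eq:moments}, Taylor's formula and dominated convergence,
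\[
\int Z_0\,\psi(x/L)\,dx=L^{2\sigma-k}(1+o(1))\qquad\text{as }L\to\infty.
\]
Take $L=Rr$ with $R\geq1$. Then $Z=Z_0+Y$ on the support of $\psi(\cdot/L)$. By Proposition~\ref{prop:rho} and \eqref{eq:size},
\[
\Big|\int Y\psi(x/L)\,dx\Big|\leq Ct^{1-k\beta}\int_{|x|>Rr}U^m\,dx\leq CL^{2\sigma-k}R^{\,k-1/\beta-2\sigma m}.
\]
The exponent of $R$ is negative. Fix $R$ so that the right-hand side is at most $L^{2\sigma-k}/4$. For large $t$, \eqref{eq:duality} now gives
\[
L^{2\sigma}\|\Phi\|_{L^\infty}\|\zeta(\cdot,t)\|_{L^1}\geq\int Z\,\psi(x/L)\,dx\geq\tfrac12L^{2\sigma-k}.
\]
This proves (ii).
\end{proof}

\subsection{A lower bound from convexity}
When $2\beta\geq1$, the lower bound in Theorem~\ref{thm:main} is due to the nonlinearity. Let $\varsigma$ be the sign of $m-1$.

\begin{Lemma}\label{lem:jensen}
Under the hypotheses of Theorem~\ref{thm:main}, assume that $\bar x=0$ and $2\beta\geq1$. There exists $0\leq\psi\in C_c^\infty(\R^n)$ such that $\Phi=\Gamma*\psi$ satisfies
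\[
\varsigma\int(v-U)\,\Phi(x/r)\,dx\geq c\,\eps_2(t)\qquad\text{for large }t.
\]
\end{Lemma}

\begin{proof}
Let $g=v_0/M$, and define
\[
\bar v=U*g,\qquad J=\varsigma\,(U^m*g-\bar v^m),\qquad X=\varsigma\int_0^t(U^m*g-v^m).
\]
Convolutions are taken in $x$. Jensen's inequality gives $J\geq0$.

\textbf{Step 1. The sign of $X$.}
By \eqref{eq:integrated}, $X=\varsigma\,\Gamma*(v-\bar v)$, and
\begin{equation}\label{eq:X}
\partial_tX+\bar a\fl X=J,\qquad \bar a=m\int_0^1(\lambda v+(1-\lambda)\bar v)^{m-1}d\lambda>0.
\end{equation}
The functions $g$ and $v$ are bounded by $Ch$ on bounded time intervals, and $U^m\in L^1(\R^n\times(0,T))$. Hence $X\in C([0,\infty);C_0(\R^n))$ and $X(\cdot,0)=0$. Proposition~\ref{prop:linear}, applied to $-X$, gives $X\geq0$.

\textbf{Step 2. The coefficient.}
Let $t\geq2$. If $|z|\leq(r+|x|)/2$, Corollary~\ref{cor:derivatives} gives
\[
|U(x-z,t)-U(x,t)|\leq C|z|\,U(x,t)/r.
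\]
For the remaining $z$ we have $g(z)\leq C(r+|x|)^{-N}$, and their contribution to $\bar v-U$ is at most $Cr^{n-N}U$. Thus $|\bar v-U|\leq CU/r$. By Proposition~\ref{prop:first}, after decreasing $\eta_0$, the coefficient $\bar a$ satisfies \eqref{eq:a} for large $t$.

\textbf{Step 3. A lower bound for $J$.}
Choose a closed ball $Q$ on which $\nabla F_M\neq0$, and choose $R$ with $\int_{B_R}g>0$. Since $g$ is a function, it is not concentrated on a hyperplane. By compactness,
\begin{equation}\label{eq:variance}
\inf_{y\in Q,\ \lambda\in\R}\int_{B_R}(\nabla F_M(y)\cdot z-\lambda)^2g(z)\,dz>0.
\end{equation}
We can write
\[
J(x,t)=\int\mathcal D\big(U(x-z,t),\bar v(x,t)\big)g(z)\,dz,
\]
where $\mathcal D(b,b')=\varsigma\big(b^m-b'^m-mb'^{m-1}(b-b')\big)\geq0$. If $b\asymp b'\asymp r^{-n}$, then $\mathcal D(b,b')\geq cr^{-n(m-2)}(b-b')^2$. Uniformly for $y\in Q$ and $z\in B_R$,
\[
r^nU(ry-z,t)=F_M(y)-r^{-1}\nabla F_M(y)\cdot z+o(r^{-1}).
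\]
Together with \eqref{eq:variance}, this gives
\begin{equation}\label{eq:J}
J\geq cr^{-nm-2}\geq ct^{-2\beta}U^m\qquad\text{for }x\in rQ,\ t\geq t_1,
\end{equation}
if $t_1$ is large.

\textbf{Step 4. A subsolution.}
Choose a nontrivial $\psi\geq0$ in $C_c^\infty$ with support in $Q$, and set $\Psi=r^{-nm}\psi(x/r)$. Write $\mathcal P=\partial_t+\bar a\fl$. For $t\geq t_1$, scaling and \eqref{eq:size} give
\[
\Psi+t|\mathcal P\Psi|\leq CU^m\ \text{ in }rQ,\qquad
\mathcal P\Psi\leq-\frac{c_4}tU^m\ \text{ outside }rQ.
\]
For the second inequality, note that $\Psi$ vanishes near such a point, so $\partial_t\Psi=0$ and $\fl\Psi\leq-K_t*\Psi$ there. We then use \eqref{eq:gain}. By Step~2 and Corollary~\ref{cor:derivatives}, we also have
\[
\mathcal PU^m=(mU^{m-1}-\bar a)\partial_tU\leq C_4t^{-1-\eta_0}U^m.
\]
Let $\lambda(t)=(1-t_1/t)t^{1-2\beta}$, and let $\phi\geq0$ solve
\[
\phi'+C_4t^{-1-\eta_0}\phi=c_4\lambda/t,\qquad \phi(t_1)=0.
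\]
The function $\underline X=\phi U^m+\lambda\Psi$ vanishes at $t_1$. Since $\lambda/t+|\lambda'|\leq Ct^{-2\beta}$,
\[
\mathcal P\underline X\leq0\ \text{ outside }rQ,\qquad \mathcal P\underline X\leq Ct^{-2\beta}U^m\ \text{ in }rQ.
\]
By \eqref{eq:J}, $\mathcal P(\delta\underline X)\leq J$ for small $\delta>0$. Step~1 and Proposition~\ref{prop:linear} give $X\geq\delta\underline X\geq\delta\phi U^m$. As $t^{-1-\eta_0}$ is integrable,
\[
\phi(t)\geq c\int_{2t_1}^ts^{-2\beta}\,ds\geq ct\eps_2(t)\qquad\text{for }t\geq4t_1.
\]

\textbf{Step 5. Conclusion.}
By \eqref{eq:duality} and \eqref{eq:size},
\[
\varsigma\int(v-\bar v)\Phi(x/r)\,dx=r^{-2\sigma}\int X\psi(x/r)\,dx\geq c\,\eps_2(t).
\]
The density $g$ has mean zero and a finite second moment. Hence
\[
\int(\bar v-U)\Phi(x/r)\,dx=\iint U(x,t)\Big[\Phi\Big(\frac{x+z}r\Big)-\Phi\Big(\frac xr\Big)\Big]g(z)\,dz\,dx=O(t^{-2\beta}).
\]
Since $2\beta\geq1$, this is $o(\eps_2(t))$, and the lemma follows.
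\end{proof}

\subsection{Convergence to the Barenblatt solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a translation, we may assume that $\bar x=0$. The data $v_0$ and $M\delta_0$ are $2$-admissible and satisfy \eqref{eq:moments} with $k=2$. Theorem~\ref{thm:moments}(i) gives the last inequality in \eqref{eq:main}. The middle inequality holds because $U$ has mass $M$.

If $2\beta<1$, the first inequality follows from Theorem~\ref{thm:moments}(ii), since $\int|x|^2v_0\,dx>0$. If $2\beta\geq1$, it follows from Lemma~\ref{lem:jensen}, since $\Phi$ is bounded.

Finally, let $2\beta>1$. Theorem~\ref{thm:moments}(iii) gives \eqref{eq:shift}. With $\psi$ and $\Phi$ as in Lemma~\ref{lem:jensen}, \eqref{eq:shift}, \eqref{eq:integrated} and \eqref{eq:duality} yield
\[
\int(v-U)\Phi(x/r)\,dx=-r^{-2\sigma}\int\psi(x/r)\int_t^{t+\tau}U^m(x,s)\,ds\,dx+O(t^{-1-\eta}).
\]
If $\varsigma\tau\geq0$, then $\varsigma$ times the left-hand side is at most $Ct^{-1-\eta}$, which contradicts Lemma~\ref{lem:jensen}. Hence $\varsigma\tau<0$.
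\end{proof}

\appendix
\section{Proofs of the comparison principles}\label{app}
\subsection{The nonlinear equation}

\begin{proof}[Proof of Proposition~\ref{prop:nonlinear}]
We first prove a Kato inequality with a remainder. If $f$ and $\fl f$ belong to $L^1$, and $K=K_t$, then
\begin{equation}\label{eq:kato}
\int_{\{f>0\}}\fl f\,dx\geq\int_{\{f>0\}}K*f^-\,dx.
\end{equation}
Set $Af=\fl f-\|K\|_{L^1}f+K*f$. The operator $-A$ generates the convolution semigroup of probability measures $S_\theta$ with L\'evy density $c_{n,\sigma}|z|^{-n-2\sigma}-K(z)\geq0$. By Fourier transform,
\[
f-S_\theta f=\int_0^\theta S_sAf\,ds.
\]
Thus $(f-S_\theta f)/\theta\to Af$ in $L^1$ as $\theta\downarrow0$. Since $S_\theta f\leq S_\theta f^+$ and $S_\theta$ preserves integrals, we have $\int_{\{f>0\}}(f-S_\theta f)\,dx\geq0$. It follows that $\int_{\{f>0\}}Af\,dx\geq0$. Similarly,
\[
\int_{\{f>0\}}\big(\|K\|_{L^1}f-K*f^+\big)\,dx\geq0.
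\]
Adding the last two inequalities proves \eqref{eq:kato}.

For (i), take $f=b^m-v^m$. By Theorem~\ref{thm:known}(a) and \eqref{eq:upper}, both $f$ and $\fl f$ are integrable for almost every $t$. Hence
\[
\frac d{dt}\int(b-v)^+\,dx=\int_{\{f>0\}}\big(\partial_tb+\fl b^m-\fl f\big)\,dx\leq0,
\]
by \eqref{eq:kato} and the hypothesis. This proves (i). For (ii), take $f=v^m-b^m$.
\end{proof}

\subsection{The linear equation}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Suppose that $G$ is positive somewhere. For small $\delta>0$, there is a first time $t_*>t_0$ at which $\max_xG(x,t)=\delta e^t$. At every maximum point of $G(\cdot,t_*)$, we have $\partial_tG\geq\delta e^{t_*}>0$.

Let $G_j$ and $H_j$ be mollifications of $G(\cdot,t_*)$ and $H(\cdot,t_*)$. For large $j$, the function $G_j$ attains a positive maximum at a point $x_j$. Since $G_j\to G(\cdot,t_*)$ uniformly and $G(\cdot,t_*)$ vanishes at infinity, a subsequence of $x_j$ converges to a maximum point $x_*$ of $G(\cdot,t_*)$. Moreover,
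\[
H_j(x_j)\geq\fl G_j(x_j)\geq\int K_{t_*}(x_j-y)\big(G_j(x_j)-G_j(y)\big)\,dy\geq(K_{t_*}*G_j^-)(x_j).
\]
In the limit, $H\geq K_t*G^-$ at $(x_*,t_*)$. The hypothesis then gives $\partial_tG(x_*,t_*)\leq0$, a contradiction.
\end{proof}

\end{document}
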